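\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Uhat}{\widehat U}
\newcommand{\dist}{\operatorname{dist}}

\title[Correlations and lazy transpositions]{A correlation lower bound for shuffling \\ by lazy transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that moving $t$ counters to uniformly random positions among $n$ requires at least $(\frac14-o(1))\,n\log_2t$ independent lazy transpositions, as $t\to\infty$. Hence the cost per position is unbounded; for fixed $t$ the previous lower bound was $2n-3$. A uniformly random subset of size $n/2$ requires order at least $n\log n$ transpositions, although its entropy is less than $n$ bits. The proof uses only two-point correlations. A construction from Steiner systems shows that the constant $\frac14$ is optimal for shuffles that are exactly uniform on every pair of counters.
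\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

A simple way to produce a random permutation is to fix a list of pairs of positions, and to exchange the contents of each pair in turn according to the toss of a biased coin. One such step, which exchanges $a$ and $b$ with probability $p$, is the {\em lazy transposition} $(a,b,p)$. We call a sequence of independent lazy transpositions a {\em network}. Fitzsimons \cite{Fi}, and independently Angel and Holroyd \cite{AH}, asked for the least length $U(n)$ of a network whose product is exactly uniform on the symmetric group $S_n$.

Groenland, Johnston, Radcliffe, and Scott \cite{GJRS} studied the partial version of this problem. Place $t$ labeled counters on the first $t$ of $n$ positions. A {\em $(t,n)$-shuffle} is a network after which all placements of the counters are equally likely, and $U_t(n)$ is the least length of such a network. For fixed $t$ this quantity is linear in $n$, and the {\em cost per position}
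\[
 c_t=\lim_{n\to\infty}\frac{U_t(n)}{n}
\]
exists, see Corollary~\ref{cor:limit}. By \cite[Theorem~4]{GJRS} we have $c_t\le\lceil 2t/3\rceil$. In the other direction, Janzer, Johnson, and Leader \cite{JJL} proved that $U_2(n)=2n-3$. Together with a count of the possible outcomes, this gives
\begin{equation}\label{eq:old}
 U_t(n)\ge\max\Bigl\{2n-3,\ \log\frac{n!}{(n-t)!}\Bigr\}
 \qquad(t\ge2),
\end{equation}
which to our knowledge is the best lower bound available so far. Here and below all logarithms are to base~$2$.

The bound \eqref{eq:old} leaves open whether $c_t$ is bounded. This question cannot be decided by asking which placements are possible: for every fixed $t$, networks of length $(2+o(1))n$ already give every placement positive probability \cite{GJRS2}.

In this paper we show that $c_t$ is unbounded. The source of the bound is one inequality, relating the length of a network to the correlations it leaves behind. We state it first, and then apply it to three notions of shuffling.

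\subsection*{The correlation inequality}
Forget the labels, and let $X\subset[n]=\{1,\ldots,n\}$ be the random set of positions occupied at the end. It is well known that the events $i\in X$ are pairwise nonpositively correlated. Our inequality says that a short network cannot make all of these correlations weak.

\begin{theorem}[Correlation inequality]\label{thm:corr}
Apply a network of length $\ell$ to $t$ counters on $n$ positions, and let $\lambda\ge2$. Suppose that $\PP(i\in X)>0$ for all $i$, and that
\begin{equation}\label{eq:weak}
 \PP(i,j\in X)\ge(1-2^{-\lambda})\,\PP(i\in X)\,\PP(j\in X)
 \qquad\text{for all }i\ne j.
\end{equation}
Then
\[
 \ell\ge\frac14(n-t)(\lambda-1)-\frac12\,n\log\lambda .
\]
\end{theorem}

No assumption is made on the pairs exchanged by the network or on its probabilities.

\subsection*{Exact shuffles: an unbounded cost per position}
A uniformly random $t$-element set satisfies \eqref{eq:weak} with $\lambda=\log t$. This leads to our main result.

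\begin{theorem}[Lower bound for partial shuffles]\label{thm:main}
For all $2\le t\le n$,
\begin{equation}\label{eq:main}
 U_t(n)\ge\frac n4\bigl(\log t-3\log\log t-3\bigr).
\end{equation}
In particular, $c_t\ge(\frac14-o(1))\log t$ as $t\to\infty$.
\end{theorem}

The labels play almost no role. Following \cite{GJRS}, let $\Uhat_t(n)$ be the least length of a network for which $X$ is a uniformly random $t$-element set.

\begin{corollary}[Random subsets]\label{cor:subsets}
For $4\le t\le n$,
\[
 \Uhat_t(n)\ge\frac14(n-t)(\log t-1)-\frac12\,n\log\log t .
\]
In particular, $\Uhat_{\lfloor n/2\rfloor}(n)\ge(\frac18-o(1))\,n\log n$.
\end{corollary}

For the last problem, counting outcomes gives a lower bound smaller than $n$.

\subsection*{Pairwise shuffles: the sharp constant}
For $t\ge2$, call a network a {\em pairwise $(t,n)$-shuffle} if any two of the $t$ counters end on an exactly uniform ordered pair of distinct positions. Let $P_t(n)\le U_t(n)$ be the least length of such a network. The two extreme cases $t=2$ and $t=n$ are studied in \cite{JJL}. We determine the asymptotics in nearly the whole range between them.

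\begin{theorem}[Pairwise shuffles]\label{thm:pair}
The lower bound \eqref{eq:main} holds for $P_t(n)$ as well. Moreover, for $4\le t\le n$,
\[
 P_t(n)\le\frac14\,n\log t+O\bigl(n\log\log t+t\log^8t\bigr),
\]
with an absolute implied constant. Hence, for $t\ge4$ and $n\ge t\log^8t$,
\[
 P_t(n)=\frac14\,n\log t+O(n\log\log t).
\]
\end{theorem}

Thus the constant $\frac14$ in Theorem~\ref{thm:corr} cannot be improved, even if all two-point probabilities are required to be exactly those of a uniformly random set.

\subsection*{Approximate shuffles: the order of growth}
Call a network an {\em $\epsilon$-approximate $(t,n)$-shuffle} if the probability of every placement of the $t$ labeled counters is between $1-\epsilon$ and $1+\epsilon$ times the uniform probability. Let $U^\epsilon_t(n)$ be the least length of such a network.

\begin{theorem}[Approximate shuffles]\label{thm:approx}
As $t\to\infty$, uniformly in $n\ge t^4$,
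\[
 \Bigl(\frac14-o(1)\Bigr)n\log t\ \le\ U_t^{1/t}(n)\ \le\ \Bigl(\frac32+o(1)\Bigr)n\log t .
\]
\end{theorem}

Comparing this with \cite{GJRS2}, for $n$ large in terms of $t$, we arrive at the following picture:
\[
\begin{array}{lcl}
 \text{every placement is possible} & : & \text{bounded cost per position,}\\
 \text{every placement is nearly equally likely} & : & \text{cost of order $\log t$ per position.}
\end{array}
\]
For exact shuffles we prove only the lower bound, and we do not determine the order of growth of $c_t$. A lower bound on $c_t$ of larger order than $\log t$ would imply that $U(n)$ is of larger order than $n\log n$, which is not known; see Corollary~\ref{cor:limit}.

The proof of Theorem~\ref{thm:corr} starts from the standard recursion for the covariances of a symmetric exclusion process. A transposition between two positions of different densities creates a negative covariance, and later transpositions can only spread it out. We trace all $n$ final positions backwards through the network, and let two traces merge at a transposition that creates a substantial covariance. Since only $t$ positions are occupied at the start, the traces form a forest with at most $t$ components. For a suitable metric, weak correlations force the final positions to be far apart in this forest, so the forest is long. On the other hand, each transposition can account for only a small part of its length. The matching construction spreads counters along the lines of a Steiner system, and becomes exact after one empty position is added at each point.

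\smallskip

Section~\ref{sec:networks} collects the elementary networks that we use. In Section~\ref{sec:forest} we prove the correlation inequality and the exact lower bounds. The constructions for Theorems~\ref{thm:pair} and~\ref{thm:approx} are given in Sections~\ref{sec:steiner} and~\ref{sec:approx}, and Section~\ref{sec:further} lists some remaining problems.

\section{Networks and elementary shuffles}\label{sec:networks}

\subsection{Networks}
A network $(a_s,b_s,p_s)$, $1\le s\le\ell$, with $a_s\ne b_s$ and $p_s\in[0,1]$, is applied in the order of increasing $s$. It defines a random permutation $\pi$, where $\pi(i)$ is the final location of the initial content of position $i$. By renaming positions, a shuffle can be run on any set of the right size, with any choice of starting positions. Different copies of a network always use independent coins.

Our constructions rely on three known facts. The lower bounds use none of them.

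\begin{proposition}\label{prop:known}
The following hold.
\begin{enumerate}
\item\label{item:sweep} For $1\le t\le n$ we have $U_t(n)\le tn-\binom{t+1}2$. In particular $U_1(n)\le n-1$ and $U(n)\le\binom n2$.
\item\label{item:JJL} There is an absolute constant $C$ such that $P_m(m)\le Cm\log^2m$ for all $m\ge2$.
\item\label{item:hyp} Let $m,m'\ge t$. There are $p_1,\ldots,p_t\in[0,1]$ such that the sum of independent Bernoulli variables with these parameters takes each value $h$ with probability
$\binom{m'}{h}\binom{m}{t-h}/\binom{m+m'}{t}$.
\end{enumerate}
\end{proposition}

For Part~\ref{item:sweep} see \cite{AH} and \cite[Section~2]{GJRS}. Part~\ref{item:JJL} is one of the main results of \cite{JJL}. For Part~\ref{item:hyp} see \cite{HP}.

\subsection{Averaging networks}
A network on $m$ positions is {\em averaging} if $\PP(\pi(i)=j)=1/m$ for all $i,j$. The next lemma is due to Janzer, Johnson, and Leader \cite{JJL}. We include the short proof.

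\begin{lemma}\label{lem:avg}
There is an averaging network on $m$ positions of length at most $\frac12m\log m+2m$. If $m$ is a power of $2$, there is one of length $\frac12m\log m$.
\end{lemma}

\begin{proof}
Let a network act on $\RR^m$ by its expected permutation matrix. It is averaging exactly when it maps every vector to a constant vector. For $m=2^d$, identify the positions with $\{0,1\}^d$, and apply a transposition with probability $\frac12$ to every edge of the cube, one coordinate direction after the other.

In general, split the positions into blocks according to the binary expansion of $m$, and average each block. Suppose that a vector is constant on each of two disjoint sets $S,S'$. A fixed network of length less than $|S|+|S'|$ makes it constant on $S\cup S'$. Indeed, by linearity it suffices to treat the vector $\one_S$. As long as the vector is not constant on $S\cup S'$, choose one coordinate above its mean and one below; a suitable lazy transposition makes one of the two equal to the mean. Now join the blocks in increasing order of size. Adding a block of size $2^j$ costs less than $2^{j+1}$, so the total extra cost is less than $2m$.
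\end{proof}

\subsection{Gluing and the cost per position}
The following is a form of the divide-and-conquer construction of \cite{Fi,AH}, see also \cite[Lemma~10]{GJRS}.

\begin{lemma}[Gluing]\label{lem:glue}
For $m,m'\ge t\ge2$ and $\epsilon>0$,
\begin{align*}
 U_t(m+m')&\le U_t(m)+U_t(m')+U(t)+t,\\
 U^\epsilon_t(m+m')&\le U^\epsilon_t(m)+U_t(m')+U(t)+t,\\
 P_t(m+m')&\le P_t(m)+P_t(m')+P_t(t)+t.
\end{align*}
\end{lemma}

\begin{proof}
Take two blocks of positions, $1,\ldots,m$ and $\bar1,\ldots,\overline{m'}$, with the counters on $1,\ldots,t$. First apply a $(t,t)$-shuffle to these $t$ positions. Then apply $(i,\bar i,p_i)$ for $1\le i\le t$, with the $p_i$ of Proposition~\ref{prop:known}(\ref{item:hyp}). Let $B$ be the set of counters now in the second block. Its size is hypergeometric, and given its size it is uniform. Hence $B$ has the same law as under a uniform placement on all $m+m'$ positions.

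Finally apply a $(t,m)$-shuffle and a $(t,m')$-shuffle to the two blocks. In each block the counters sit on some of the $t$ starting positions. So, given everything that happened before, they are placed uniformly in their block, independently for the two blocks. This proves the first inequality.

If the shuffle on the first block is only $\epsilon$-approximate, then so is its marginal on any subset of the starting positions. Each conditional probability in the last step is then multiplied by a factor in $[1-\epsilon,1+\epsilon]$, which proves the second inequality.

For the third, follow two fixed counters. Their joint law depends on each of the three shuffles only through its marginals on at most two starting positions. It is therefore unchanged if all three are replaced by pairwise shuffles.
\end{proof}

\begin{corollary}\label{cor:limit}
For $t\ge2$ the limit $c_t$ exists, and $c_t\le 2U(t)/t+1$.
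\end{corollary}

\begin{proof}
The sequence $a_n=U_t(n)+U(t)+t$, $n\ge t$, is subadditive. By Fekete's lemma $a_n/n$ converges to its infimum, which is at most $a_t/t$.
\end{proof}

\section{The correlation inequality: a backward forest}\label{sec:forest}

Throughout Sections~\ref{ss:cov}--\ref{ss:length} we fix a network satisfying the hypotheses of Theorem~\ref{thm:corr}.

\subsection{Densities and covariances}\label{ss:cov}
Let $X_s$ be the occupied set after $s$ steps, so that $X_0=[t]$ and $X_\ell=X$. For $i\ne j$ put
\[
 \rho_s(i)=\PP(i\in X_s),
 \qquad
 C_s(i,j)=\rho_s(i)\rho_s(j)-\PP(i,j\in X_s).
\]
When a step $s$ is fixed, we write it as $(a,b,p)$, and set
\[
 q=1-p,\qquad
 \alpha=\rho_{s-1}(a),\qquad \beta=\rho_{s-1}(b),
\]
\[
 \alpha'=\rho_s(a)=q\alpha+p\beta,\qquad
 \beta'=\rho_s(b)=p\alpha+q\beta .
\]
The other densities do not change in this step. Since $p^2+q^2=1-2pq$, we have
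\begin{equation}\label{eq:product}
 \alpha'\beta'=\alpha\beta+pq(\alpha-\beta)^2.
\end{equation}

\begin{lemma}[Covariance recursion]\label{lem:cov}
For $j\notin\{a,b\}$,
\begin{equation}\label{eq:spread}
\begin{aligned}
 C_s(a,j)&=qC_{s-1}(a,j)+pC_{s-1}(b,j),\\
 C_s(b,j)&=pC_{s-1}(a,j)+qC_{s-1}(b,j).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:source}
 C_s(a,b)=C_{s-1}(a,b)+pq(\alpha-\beta)^2,
\end{equation}
and $C_s=C_{s-1}$ on pairs disjoint from $\{a,b\}$. Consequently $C_s(i,j)\ge0$ for all $s$ and all $i\ne j$.
\end{lemma}

\begin{proof}
The coin of step $s$ is independent of $X_{s-1}$. Hence both terms in the definition of $C_s$ satisfy \eqref{eq:spread}. The event that $a$ and $b$ are both occupied is not affected by the step, so \eqref{eq:source} follows from \eqref{eq:product}. Since $X_0$ is deterministic we have $C_0=0$, and nonnegativity follows by induction.
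\end{proof}

This is the discrete-time form of a standard computation for the symmetric exclusion process; see \cite[Chapter~VIII]{Li} for the negative correlation, and \cite{Sp} for the squared density gradient as its source.

For positions of positive density define the {\em relative correlation}
\[
 \kappa_s(i,j)=\frac{C_s(i,j)}{\rho_s(i)\rho_s(j)}\quad(i\ne j),
 \qquad\qquad
 \kappa_s(i,i)=1.
\]
In this notation hypothesis \eqref{eq:weak} reads
\begin{equation}\label{eq:weak-kappa}
 \kappa_\ell(i,j)\le2^{-\lambda}\qquad(i\ne j).
\end{equation}

\subsection{Tracing positions backwards}\label{ss:trace}
Fix a threshold $0<\eta<1$. Starting from $Z_\ell=[n]$, we define for $s=\ell,\ell-1,\ldots,1$ a map, a weight function, and a set
\[
 f_s:Z_s\to[n],
 \qquad
 w_s:Z_s\to(0,1],
 \qquad
 Z_{s-1}=f_s(Z_s).
\]
We maintain the property that $\rho_s>0$ on $Z_s$, which holds for $s=\ell$ by assumption.

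For $i\in Z_s\setminus\{a,b\}$ put $f_s(i)=i$ and $w_s(i)=1$. If $Z_s$ contains both $a$ and $b$, then $\alpha'\beta'>0$, and we set
\begin{equation}\label{eq:gamma}
 \gamma=\frac{pq(\alpha-\beta)^2}{\alpha'\beta'},
 \qquad\text{so that}\qquad
 1-\gamma=\frac{\alpha\beta}{\alpha'\beta'}
\end{equation}
by \eqref{eq:product}. On $Z_s\cap\{a,b\}$, if it is not empty, we distinguish three cases.

\begin{enumerate}[label=(\Alph*)]
\item\label{case:one} {\em One trace.} Exactly one of $a,b$ lies in $Z_s$; by symmetry let it be $a$. If $q\alpha\ge p\beta$, put $f_s(a)=a$ and $w_s(a)=q\alpha/\alpha'$. Otherwise put $f_s(a)=b$ and $w_s(a)=p\beta/\alpha'$. In both cases
\[
 w_s(a)\ge\tfrac12 .
\]

\item\label{case:pass} {\em Two traces pass.} Both $a,b$ lie in $Z_s$, and $\gamma<\eta$. Then $\alpha\beta>0$ by \eqref{eq:gamma}. If $q\ge p$, let $f_s$ fix $a$ and $b$, with $w_s(a)=q\alpha/\alpha'$ and $w_s(b)=q\beta/\beta'$. If $q<p$, let $f_s$ exchange them, with $w_s(a)=p\beta/\alpha'$ and $w_s(b)=p\alpha/\beta'$. In both cases
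\[
 w_s(a)w_s(b)=\max(p,q)^2(1-\gamma)\ge\frac{1-\eta}4 .
\]

\item\label{case:merge} {\em Two traces merge.} Both $a,b$ lie in $Z_s$, and $\gamma\ge\eta$. Then $pq>0$ and $\alpha\ne\beta$; by symmetry let $\alpha>\beta$. Put $f_s(a)=f_s(b)=a$, with $w_s(a)=q(\alpha-\beta)/\alpha'$ and $w_s(b)=p(\alpha-\beta)/\beta'$. Then
\[
 w_s(a)w_s(b)=\gamma\ge\eta .
\]
\end{enumerate}

In every case the weights lie in $(0,1]$, and $\rho_{s-1}>0$ on $Z_{s-1}$. The map $f_s$ is injective except in Case~\ref{case:merge}, where $|Z_{s-1}|=|Z_s|-1$. Since $\rho_0$ vanishes outside $[t]$, we end with
\begin{equation}\label{eq:roots}
 |Z_0|\le t.
\end{equation}

The weights were chosen to make the following inequality true.

\begin{lemma}[One-step inequality]\label{lem:step}
For distinct $i,j\in Z_s$,
\[
 \kappa_s(i,j)\ge w_s(i)\,w_s(j)\,\kappa_{s-1}\bigl(f_s(i),f_s(j)\bigr).
\]
\end{lemma}

\begin{proof}
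If $i,j\notin\{a,b\}$, the two sides are equal.

Suppose that $i\in\{a,b\}$ and $j\notin\{a,b\}$. Put $i^*=f_s(i)$, and let $\theta=q$ if $i^*=i$ and $\theta=p$ otherwise. By \eqref{eq:spread} and the nonnegativity of $C_{s-1}$ we have $C_s(i,j)\ge\theta\,C_{s-1}(i^*,j)$. Therefore
\[
 \kappa_s(i,j)\ge\frac{\theta\,\rho_{s-1}(i^*)}{\rho_s(i)}\,\kappa_{s-1}(i^*,j).
\]
The fraction equals $w_s(i)$ in Cases~\ref{case:one} and~\ref{case:pass}. In Case~\ref{case:merge} it is at least $w_s(i)$, because $\alpha\ge\alpha-\beta$.

Finally let $\{i,j\}=\{a,b\}$. Both terms on the right-hand side of \eqref{eq:source} are nonnegative. In Case~\ref{case:pass} we keep the first one and obtain
\[
 \kappa_s(a,b)\ge\frac{C_{s-1}(a,b)}{\alpha'\beta'}=(1-\gamma)\,\kappa_{s-1}(a,b)
 \ge w_s(a)w_s(b)\,\kappa_{s-1}(a,b).
\]
In Case~\ref{case:merge} we keep the second one and obtain $\kappa_s(a,b)\ge\gamma=w_s(a)w_s(b)$. This is the claim, since $\kappa_{s-1}(a,a)=1$.
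\end{proof}

\subsection{The length of the forest}\label{ss:length}
Let $F$ be the graph with vertices $(s,i)$, where $0\le s\le\ell$ and $i\in Z_s$. For $s\ge1$, join $(s,i)$ to $(s-1,f_s(i))$ by an edge of length
\[
 \log\frac1{w_s(i)}\ge0 .
\]
Every vertex at a positive time has exactly one neighbor at the preceding time. Hence $F$ is a forest, with one component for each element of $Z_0$. We call the $n$ vertices $(\ell,i)$ the {\em terminals}, and write $|F|$ for the sum of all edge lengths.

\begin{lemma}[Lower bound on the length]\label{lem:long}
We have $|F|\ge\frac12(n-t)\lambda$.
\end{lemma}

\begin{proof}
Let $(\ell,i)$ and $(\ell,j)$ be distinct terminals in the same component. The path between them consists of their two backward traces, up to the step at which these merge. Applying Lemma~\ref{lem:step} at each of these steps, the merging one included, gives
\[
 \kappa_\ell(i,j)\ge2^{-\dist((\ell,i),(\ell,j))}.
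\]
By \eqref{eq:weak-kappa}, the two terminals are at distance at least $\lambda$.

Now we use the familiar doubling of a tree. Consider a component with $h\ge2$ terminals. It has a closed walk that traverses every edge exactly twice. Marking one visit to each terminal cuts this walk into $h$ pieces, each of which joins two distinct terminals. Hence the component has length at least $h\lambda/2$. By \eqref{eq:roots}, at most $t$ terminals are alone in their components. Summing over the other components proves the lemma.
\end{proof}

\begin{lemma}[Upper bound on the length]\label{lem:short}
We have
\[
 |F|\le\ell\log\frac4{1-\eta}+n\log\frac1\eta .
\]
\end{lemma}

\begin{proof}
The edges between times $s$ and $s-1$ have total length $0$ if $Z_s$ is disjoint from $\{a,b\}$. Their total length is at most $1$ in Case~\ref{case:one}, at most $\log(4/(1-\eta))$ in Case~\ref{case:pass}, and at most $\log(1/\eta)$ in Case~\ref{case:merge}. The last case decreases the size of $Z_s$, so it occurs fewer than $n$ times.
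\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Take $\eta=1/\lambda\le\frac12$. By convexity, $\log(1/(1-\eta))\le2\eta$ on $[0,\frac12]$. Lemmas~\ref{lem:long} and~\ref{lem:short} therefore give
\[
 2\Bigl(1+\frac1\lambda\Bigr)\ell\ \ge\ \frac12(n-t)\lambda-n\log\lambda .
\]
Divide by $2(1+1/\lambda)$, and use $\lambda/(1+1/\lambda)\ge\lambda-1$ in the first term and $1+1/\lambda\ge1$ in the second.
\end{proof}

The constant $\frac14$ is thus a product of two halves. The path between two terminals is shared by its two ends, and one transposition serves two traces.

\subsection{From correlations to shuffles}\label{ss:apply}
Suppose that a network places $t\ge2$ counters so that
\begin{equation}\label{eq:two-point}
 \PP(i\in X)=\frac tn,
 \qquad
 \PP(i,j\in X)=\frac{t(t-1)}{n(n-1)}\quad(i\ne j).
\end{equation}
The second quantity is at least $(1-1/t)(t/n)^2$. Hence \eqref{eq:weak} holds whenever $\lambda\le\log t$.

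\begin{proof}[Proof of Corollary~\ref{cor:subsets}]
A uniformly random $t$-element set satisfies \eqref{eq:two-point}. Apply Theorem~\ref{thm:corr} with $\lambda=\log t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the lower bound in Theorem~\ref{thm:pair}]
Since $P_t(n)\le U_t(n)$, it is enough to consider a pairwise $(t,n)$-shuffle, say of length $\ell$. Put $L=\log t$. For $1\le L\le4$ the right-hand side of \eqref{eq:main} is negative, so we may assume $L\ge4$.

Keep only the first $t'=\lceil t/L\rceil$ counters. Summing over these counters and over their ordered pairs shows that \eqref{eq:two-point} holds with $t'$ in place of $t$. The number $\lambda=L-\log L$ satisfies $2\le\lambda\le\log t'$, and
\[
 t'(\lambda-1)\le\Bigl(\frac tL+1\Bigr)L\le2n .
\]
Theorem~\ref{thm:corr} now gives
\[
 \ell\ge\frac n4(\lambda-1)-\frac n2-\frac n2\log L
 =\frac n4\bigl(L-3\log L-3\bigr).\qedhere
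\]
\end{proof}

\begin{remark}[Selection networks]
The bound has the same shape as Alekseev's classical lower bound $(n-t)\lceil\log(t+1)\rceil$ for the number of comparators needed to select the $t$ largest of $n$ inputs, see \cite[\S5.3.4]{Kn}. The analogy between shuffles and comparator networks is not new, cf.\ \cite{AH,GJRS}. Alekseev's theorem, however, is about deterministic routing, whereas by \cite{GJRS2} the routing of $t$ counters through lazy transpositions has bounded cost per position. The logarithm in Theorem~\ref{thm:main} comes from the probabilities.
\end{remark}

\section{Pairwise shuffles: Steiner systems and one empty position}\label{sec:steiner}

The proof above indicates what an extremal network should look like. Correlations should be created once, and both members of a correlated pair should then be spread over about $\sqrt t$ positions. This costs $\frac12\log\sqrt t$ per position, and weakens the correlation by a factor $t$. To get an exact shuffle, the weakened correlations have to fit together evenly.

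\subsection{The construction}
Consider a Steiner system with $v$ points and $K\ge2$ lines. That is, every line is a set of $k\ge2$ points, and any two points lie on exactly one line. Every point lies on $r=(v-1)/(k-1)$ lines, and $Kk=vr$.

Our positions are the {\em flags} $(x,L)$, where $x$ is a point of the line $L$, together with one {\em spare} position $(x,*)$ for each point $x$. Let $G_x$ be the group of the $r+1$ positions with first coordinate $x$. The total number of positions is
\[
 N=v(r+1)=Kk+v.
\]
For each line $L$ put one counter on one of its flags, and apply the following three stages.
\begin{enumerate}
\item On the $k$ flags of each line, apply a $(1,k)$-shuffle starting from the occupied flag.
\item On each group $G_x$, apply a $(1,r+1)$-shuffle starting from the spare position $(x,*)$.
\item On each group $G_x$, apply an averaging network.
\end{enumerate}
Notice that the second stage shuffles an empty position. By Proposition~\ref{prop:known}(\ref{item:sweep}) and Lemma~\ref{lem:avg}, the total length is at most
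\begin{equation}\label{eq:steiner-length}
 K(k-1)+vr+\frac12N\log(r+1)+2N\ \le\ \frac12N\log(r+1)+4N .
\end{equation}

\begin{proposition}[Exact two-point probabilities]\label{prop:steiner}
After the three stages,
\[
 \PP(i,j\in X)=\frac1{k^2}\cdot\frac{r-1}{r+1}=\frac{K(K-1)}{N(N-1)}
 \qquad\text{for all }i\ne j .
\]
\end{proposition}

\begin{proof}
After the first stage, two flags on different lines are both occupied with probability $k^{-2}$. For every other pair of distinct positions this probability is $0$.

Suppose first that $i,j\in G_x$. The flags in $G_x$ belong to different lines. Hence, given the permutation applied in the second stage, $i$ and $j$ are both occupied after that stage with probability $k^{-2}$, unless one of them is the image of the spare position, in which case the probability is $0$. That image is uniform on $G_x$, so the unconditional probability is
\[
 \frac1{k^2}\Bigl(1-\frac2{r+1}\Bigr)=\frac1{k^2}\cdot\frac{r-1}{r+1}.
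\]
Since this value is the same for all pairs in $G_x$, the third stage preserves it.

Now let $i\in G_x$ and $j\in G_y$ with $x\ne y$. The numbers $\nu_x,\nu_y$ of counters in the two groups are determined by the first stage. Among the $r^2$ pairs formed by a flag at $x$ and a flag at $y$, exactly one lies on a single line. Thus $\EE[\nu_x\nu_y]=(r^2-1)/k^2$. The preimages of $i$ and $j$ under the third stage are uniform on $G_x$ and $G_y$, and independent of each other and of the earlier stages. Therefore
\[
 \PP(i,j\in X)=\frac{\EE[\nu_x\nu_y]}{(r+1)^2}=\frac1{k^2}\cdot\frac{r-1}{r+1}.
\]

The two values agree. Their sum over all $N(N-1)$ ordered pairs is $|X|(|X|-1)=K(K-1)$, which gives the second expression.
\end{proof}

\begin{example}\label{ex:complete}
For $k=2$ the lines are the edges of a complete graph, and $K=\binom v2$, $N=v^2$. When $v=3$ we place three counters on nine positions, and every pair of positions is occupied with probability $\frac14\cdot\frac13=\frac{3\cdot2}{9\cdot8}$. For large $v$ the density tends to $\frac12$, and the length is at most $\frac14N\log N+4N$.
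\end{example}

\begin{corollary}\label{cor:steiner}
For $2\le t\le K$,
\[
 P_t(N)\le P_K(K)+\frac12N\log(r+1)+4N .
\]
\end{corollary}

\begin{proof}
Label the $K$ counters, and precede the three stages by a pairwise $(K,K)$-shuffle of their starting positions. Let $\pi$ be the permutation produced by the three stages. Two given counters end at $(i,j)$ with probability
\[
 \frac1{K(K-1)}\sum_{a\ne b}\PP\bigl(\pi(a)=i,\ \pi(b)=j\bigr)
 =\frac{\PP(i,j\in X)}{K(K-1)}=\frac1{N(N-1)},
\]
where $a,b$ run over the starting positions. We have obtained a pairwise $(K,N)$-shuffle, and hence a pairwise $(t,N)$-shuffle. Its length is bounded using \eqref{eq:steiner-length}.
\end{proof}

\subsection{From affine spaces to arbitrary \texorpdfstring{$n$}{n}}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:pair}]
Let $k$ be the least power of $2$ with $k\ge\log^2t$. The affine lines in $\FF_k^d$ form a Steiner system with
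\[
 v=k^d,\qquad r=\frac{k^d-1}{k-1},\qquad K=K_d=k^{d-1}r .
\]
We have $K_1=1$, and $K_d\le k(k+1)K_{d-1}$ for $d\ge2$. Choose the least $d$ with $K_d\ge t$, so that $t\le K\le2k^2t$. Since $r\le2k^{d-1}$ we have $r^2\le2K$, and since $v\le Kk$ we have $N\le2Kk$. Consequently
\[
 r+1\le4k\sqrt t,
 \qquad\qquad
 kt\le Kk\le N\le4k^3t=O(t\log^6t).
\]
By Proposition~\ref{prop:known}(\ref{item:JJL}) and the choice of $k$, both $P_K(K)$ and $P_t(t)+t$ are $O(K\log^2t)=O(N)$. Corollary~\ref{cor:steiner} therefore gives
\begin{equation}\label{eq:block}
 P_t(N)+P_t(t)+t\le\frac14N\log t+O(N\log\log t).
\end{equation}

We also need a crude bound valid for every $m\ge t$. Write $m$ as a sum of $\lfloor m/t\rfloor$ integers $m_i\in[t,2t)$. Since $P_t(m_i)\le P_{m_i}(m_i)$, Proposition~\ref{prop:known}(\ref{item:JJL}) and Lemma~\ref{lem:glue} yield
\begin{equation}\label{eq:crude}
 P_t(m)=O(m\log^2t).
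\end{equation}

Finally write $n=hN+m$ with $h\ge0$ and $t\le m<N+t$. Applying Lemma~\ref{lem:glue} $h$ times, and then \eqref{eq:block} and \eqref{eq:crude}, we obtain
\[
 P_t(n)\le h\bigl(P_t(N)+P_t(t)+t\bigr)+P_t(m)
 \le\frac14\,n\log t+O(n\log\log t)+O(t\log^8t).\qedhere
\]
\end{proof}

\section{Approximate shuffles: sampling from a small core}\label{sec:approx}

To control all $t$ counters at once, we keep them in a small set of positions, let them leave it in rounds, and average the set between the rounds.

\begin{proposition}\label{prop:core}
For $2\le t\le n$ and $0<\epsilon\le1$,
\[
 U_t^\epsilon(n)\le\frac12\,n\log\frac{t^2}{\epsilon}+\frac32\,n+\frac{5t^3}{\epsilon}.
\]
\end{proposition}

\begin{proof}
Let $W$ be the power of $2$ with $t^2/\epsilon\le W<2t^2/\epsilon$. We first construct a network on the $RW$ positions $[R]\times[W]$, for any $R\ge1$. The last row $\{R\}\times[W]$ is the {\em core}, and the counters start there. Apply a $(t,W)$-shuffle to the core. Then, in round $j=1,\ldots,R-1$, exchange $(R,x)$ and $(j,x)$ with probability $1/(R-j+1)$ for each $x\in[W]$, and afterwards apply an averaging network to the core. The length is at most
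\begin{equation}\label{eq:core-length}
 tW+RW\Bigl(1+\frac12\log W\Bigr).
\end{equation}

Let $\sigma:[t]\to[W]$ be the uniform injection produced by the initial shuffle. For $1\le j\le R$, let $\pi_j$ be the permutation of $[W]$ produced by the first $j-1$ averaging networks. As long as counter $u$ is in the core, it enters round $j$ in column $\pi_j\sigma(u)$. Different counters are in different columns, and so their departures are decided by different coins. Hence, given $\sigma$ and all the $\pi_j$, the final rows $J_1,\ldots,J_t$ of the counters are independent and uniform on $[R]$, and counter $u$ ends at $(J_u,\pi_{J_u}\sigma(u))$.

It follows that the placement on the distinct positions $(j_1,x_1),\ldots,(j_t,x_t)$ has probability
\[
 M\cdot\PP\bigl(\pi_{j_1}^{-1}(x_1),\ldots,\pi_{j_t}^{-1}(x_t)\text{ are distinct}\bigr),
 \qquad
 M=R^{-t}\,\frac{(W-t)!}{W!}.
\]
Two of these columns never coincide if they come from the same row. If $j<j'$, then $\pi_{j'}\pi_j^{-1}$ is a nonempty product of independent averaging networks, so $\PP(\pi_j^{-1}(x)=\pi_{j'}^{-1}(x'))=1/W$. By the union bound, every placement has probability in $[(1-\delta)M,M]$, where
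\[
 \delta=\binom t2\frac1W\le\frac\epsilon2 .
\]
The uniform probability is the mean of these probabilities, so it lies in the same interval. Since $1/(1-\delta)\le1+\epsilon$, the network is an $\epsilon$-approximate shuffle.

For general $n$, write $n=RW+m$ with $R\ge0$ and $t\le m<W+t$. Use an exact $(t,m)$-shuffle, of length at most $t(W+t)$, and if $R\ge1$ glue it to the network above by Lemma~\ref{lem:glue}. By \eqref{eq:core-length} the total length is at most
\[
 n\Bigl(1+\frac12\log W\Bigr)+2tW+2t^2,
\]
and the claim follows from $W<2t^2/\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The upper bound is Proposition~\ref{prop:core} with $\epsilon=1/t$. For the lower bound, note that an $\epsilon$-approximate shuffle with $\epsilon<1$ has positive final densities, and satisfies
\[
 \frac{\PP(i,j\in X)}{\PP(i\in X)\,\PP(j\in X)}
 \ge\frac{1-\epsilon}{(1+\epsilon)^2}\Bigl(1-\frac1t\Bigr)
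 \ge1-3\epsilon-\frac1t .
\]
Thus for $\epsilon=1/t$ and $t\ge16$, Theorem~\ref{thm:corr} applies with $\lambda=\log t-2$. Since $n-t\ge(1-t^{-3})n$, it gives $\ell\ge(\frac14-o(1))\,n\log t$.
\end{proof}

\section{Further directions}\label{sec:further}

\subsection{Exact shuffles}
The main remaining problem is the order of growth of $c_t$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:limit},
\[
 \Bigl(\frac14-o(1)\Bigr)\log t\ \le\ c_t\ \le\ \frac{2U(t)}t+1 .
\]
If $U(n)=O(n\log n)$, then our bound has the right order. If instead $c_t$ grows faster than $\log t$, then a proof will have to use more than two counters at a time, by Theorem~\ref{thm:pair}. By Proposition~\ref{prop:core}, it will also have to distinguish exact uniformity from uniformity up to a relative error $t^{-A}$, for every fixed $A$.

\subsection{Few counters}
Our constants are designed for large $t$. Corollary~\ref{cor:subsets} gives $c_t\ge\frac14(\log t-1)-\frac12\log\log t$, which exceeds $2$ once $t\ge2^{18}$. On the other hand, $c_2=c_3=2$ by \cite{JJL,GJRS}. It would be interesting to find the least $t$ with $c_t>2$. The first open case is $t=4$, where $2\le c_4\le3$.

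\subsection{Dense random subsets}
The factor $n-t$ in Theorem~\ref{thm:corr} comes from discarding the terminals that are alone in their components. This matters only at positive density. Near density $\frac12$, Theorem~\ref{thm:corr} and Example~\ref{ex:complete} place the cost of exact two-point probabilities between $(\frac18-o(1))\,n\log n$ and $(\frac14+o(1))\,n\log n$, for $n=v^2$ and $t=\binom v2$. An argument that treats occupied and empty positions symmetrically might close this gap.

\begin{thebibliography}{GJRS22b}

\bibitem[AH18]{AH}
O.~Angel and A.~E. Holroyd.
\newblock Perfect shuffling by lazy swaps.
\newblock {\em Electron. Commun. Probab.}, 23, 2018.

\bibitem[Fit11]{Fi}
J.~Fitzsimons.
\newblock Question on generating a random permutation from probabilistic pairwise swaps, with answers.
\newblock Theoretical Computer Science Stack Exchange, 2011.

\bibitem[GJRS22a]{GJRS}
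C.~Groenland, T.~Johnston, J.~Radcliffe, and A.~Scott.
\newblock Perfect shuffling with fewer lazy transpositions.
\newblock arXiv:2208.06629, 2022.

\bibitem[GJRS22b]{GJRS2}
C.~Groenland, T.~Johnston, J.~Radcliffe, and A.~Scott.
\newblock Short reachability networks.
\newblock arXiv:2208.06630, 2022.

\bibitem[HP14]{HP}
S.~Hui and C.~J. Park.
\newblock The representation of hypergeometric random variables using independent Bernoulli random variables.
\newblock {\em Comm. Statist. Theory Methods}, 43:4103--4108, 2014.

\bibitem[JJL23]{JJL}
B.~Janzer, J.~R. Johnson, and I.~Leader.
\newblock Partial shuffles by lazy swaps.
\newblock {\em SIAM J. Discrete Math.}, 37, 2023.

\bibitem[Knu98]{Kn}
D.~E. Knuth.
\newblock {\em The Art of Computer Programming, Vol.~3: Sorting and Searching}.
\newblock Addison-Wesley, second edition, 1998.

\bibitem[Lig85]{Li}
T.~M. Liggett.
\newblock {\em Interacting Particle Systems}.
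\newblock Springer, 1985.

\bibitem[Spo83]{Sp}
H.~Spohn.
\newblock Long range correlations for stochastic lattice gases in a non-equilibrium steady state.
\newblock {\em J. Phys. A}, 16:4275--4291, 1983.

\end{thebibliography}

\end{document}
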